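\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Rc}{\mathcal{R}_{\mathtt{calc}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\RH}{\R\cup\Hy}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\LVar}{\mathit{LVar}}
\newcommand{\Expd}{\mathit{Expd}}
\newcommand{\Sth}{\Sigma_{\mathit{theory}}}
\newcommand{\Ste}{\Sigma_{\mathit{terms}}}
\newcommand{\compl}{\textnormal{\textsc{complete}}}
\newcommand{\incompl}{\textnormal{\textsc{incomplete}}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\runin}[1]{\par\medskip\noindent\textit{#1.}}

\title{Justifying Constrained Rewriting Induction via Safe Terms}
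\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Fuhs, Kop and Nishida
on rewriting induction for logically constrained term rewriting systems: the
equations that their calculus proves are inductive theorems, and a set of
equations that it refutes contains one that is not. We call a ground term
\emph{safe} if no reduction from it can apply a false instance of an induction
hypothesis. The inference rules are easily seen to be sound on safe terms, and
termination then shows that all ground terms are safe. One lemma to this effect
serves both halves of the theorem. We need no abstract induction principle, no
parallel rewriting, and no ordering on equations or proofs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A proof by rewriting induction looks circular. One turns a conjecture into a
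rewrite rule and uses this rule, which is not yet known to be valid, to simplify
the remaining goals. The method is due to Reddy~\cite{Reddy}. Fuhs, Kop and
Nishida~\cite{FKN} adapted it to \emph{logically constrained term rewriting
systems} (LCTRSs) in order to verify procedural programs. Their main theorem
\cite[\S\,4.2]{FKN} states that both verdicts of their calculus, proof and
disproof, are correct.

\runin{Aims}
We prove both halves of this theorem from the definitions. We cover all nine
inference rules, allow rewrite rules with fresh variables, and use confluence
only for disproofs. One clause of the printed definition of \textsc{Expansion}
must be read as including the calculation rules, since the theorem is otherwise
false (Ex.~\ref{ex:calc}).

\runin{Why safe terms}
An application of an induction hypothesis cannot be justified at the moment it
is made. Existing proofs therefore record its effect, either in inclusions
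between composite rewrite relations or in a well-founded measure on equations.
We instead restrict attention to those terms on which the hypotheses can do no
harm. There, a rewrite step just replaces equals by equals, and nothing has to
be recorded or measured. Afterwards, a few lines show that no term was excluded.

\runin{Structure}
We fix the formalism (\S\,\ref{sec:prelim}), state the theorem and the calculus
(\S\,\ref{sec:ri}), and give the proof (\S\,\ref{sec:proof}). We then compare it
with earlier arguments (\S\,\ref{sec:related}).

\runin{Contribution over existing proofs}
The simplification lies in Def.~\ref{def:safe} and Lemma~\ref{lem:main}. The
elementary facts about single inferences, including Lemmas~\ref{lem:lift}
and~\ref{lem:expand} and the analysis of \textsc{Disprove}, are essentially
those of~\cite{FKN}. We reprove them, and assume no result from that paper.

\subsection{Motivating Example}

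\begin{example}
Take the rules $\sy f(x)\to\sy 0\ [x\le\sy 0]$ and
$\sy f(x)\to\sy f(x-\sy 1)\ [x>\sy 0]$, and the goal $\sy f(x)\approx\sy 0$.
Rewriting induction adopts the hypothesis $\sy f(x)\to\sy 0$ and splits the goal
into
\[
\sy 0\approx\sy 0\ [x\le\sy 0]\qquad\text{and}\qquad
\sy f(x-\sy 1)\approx\sy 0\ [x>\sy 0].
\]
The first equation is trivial, and the hypothesis makes the second one trivial.

Suppose that the instance $\sy f(\sy 5)\to\sy 0$ of the hypothesis were false.
Then so would be the instance $\sy f(\sy 5-\sy 1)\approx\sy 0$ of the second
goal. A derivation can only dispose of a false goal by applying a false instance
of a hypothesis, here to $\sy f(\sy 5-\sy 1)$. This term is a proper reduct of
$\sy f(\sy 5)$, so repeating the argument would give an infinite reduction.
\end{example}

\section{Preliminaries}\label{sec:prelim}

The definitions in this section are those of~\cite{KN,FKN}. We use the standard
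notions of many-sorted terms, positions, contexts, substitutions and most
general unifiers. The substitution $\delta\gamma$ applies first $\delta$ and
then $\gamma$.

\subsection{Logically Constrained Term Rewriting Systems}

\runin{Logical terms}
Fix a signature $\Sigma=\Ste\cup\Sth$. The sorts of $\Sth$, or \emph{theory
sorts}, are interpreted as sets, and its symbols as total functions. Each element
of these sets is named by exactly one of certain designated constants in $\Sth$,
the \emph{values}. The other symbols of $\Sth$ are \emph{calculation symbols};
they do not belong to $\Ste$. A term over $\Sth$ is \emph{logical}. Thus every
ground logical term has a value.

A \emph{constraint} $\varphi$ is a logical term of boolean sort. A substitution
$\gamma$ \emph{respects} $\varphi$ if it maps $\Var(\varphi)$ to values and
$\varphi\gamma$ evaluates to true. The constraint is \emph{satisfiable} if some
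assignment of values to its variables respects it, and \emph{valid} if all do.

\runin{Rules and rewriting}
A \emph{rule} $\rho$ has the form $\ell\to r\ [\psi]$, where $\ell$ and $r$ have
the same sort, $\ell$ is neither a variable nor a logical term, and $\psi$ is a
constraint. Let $\LVar(\rho)=\Var(\psi)\cup(\Var(r)\setminus\Var(\ell))$. A
substitution \emph{respects} $\rho$ if it respects $\psi$ and maps $\LVar(\rho)$
to values. We also admit the set $\Rc$ of \emph{calculation rules}
$f(\vec x)\to y\ [y=f(\vec x)]$, one for each calculation symbol $f$. For a set
$\mathcal Q$ of rules,
\[
C[\ell\gamma]\to_{\mathcal Q}C[r\gamma]
\quad\text{whenever $\gamma$ respects a rule $\ell\to r\ [\psi]$ in
$\mathcal Q\cup\Rc$.}
\]
This relation is closed under contexts and substitutions. It takes ground terms
to ground terms, and reduces every ground logical term to its value.

From now on we fix a set $\R$ of rules, and write $\equiv$ for the congruence
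$\leftrightarrow^*_\R$. The root symbols of the left-hand sides in $\R$ are
\emph{defined}. The values and the non-defined symbols of $\Ste$ are
\emph{constructors}. Hence a term with a constructor at its root admits no
$\to_\R$-step at the root. A \emph{constructor term} is built from constructors
and variables.

\subsection{Rewriting Constrained Terms}

\begin{definition}\label{def:cstep}
The \emph{instances} of a \emph{constrained term} $s\,[\varphi]$ are the terms
$s\gamma$ with $\gamma$ respecting $\varphi$. We write $\sim$ between constrained
terms that have the same instances. A \emph{step} with the rule
$\rho\colon\ell\to r\ [\psi]$ at position $p$ has the form
\[
s\,[\varphi]\ \sim\ C[\ell\delta]\,[\xi]\ \to\ C[r\delta]\,[\xi]\ \sim\
s'\,[\varphi'],
\]
where the hole of $C$ is at $p$, the substitution $\delta$ maps $\LVar(\rho)$ to
values or variables of $\xi$, and $\xi\Rightarrow\psi\delta$ is valid.
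\end{definition}

\begin{lemma}\label{lem:lift}
Given such a step:
\begin{enumerate}
\item[(a)] every ground instance of $s\,[\varphi]$ reduces, with $\rho$ at $p$,
to a ground instance of $s'\,[\varphi']$;
\item[(b)] if all sorts of $\Sigma$ have ground terms, every ground instance of
$s'\,[\varphi']$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
The instances of $s\,[\varphi]$ and $s'\,[\varphi']$ are the terms
$C[\ell\delta]\gamma$ and $C[r\delta]\gamma$, respectively, with $\gamma$
respecting $\xi$. For such $\gamma$, the substitution $\delta\gamma$ respects
$\rho$, so the first term reduces to the second with $\rho$ at $p$. If the first
is ground, so is the second. If the second is ground, all variables of the first
lie inside the redex, and we replace them by ground terms.
\end{proof}

\section{Rewriting Induction for LCTRSs}\label{sec:ri}

\subsection{Restrictions}\label{sec:restr}

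As in~\cite{FKN}, we assume from here on that:
\begin{enumerate}
\item $\Sth$ contains the truth values, $\wedge$, $\vee$, $\Rightarrow$, $\neg$,
and $=$ and $\neq$ for each theory sort, all with their usual meaning;
\item $\to_\R$ is terminating;
\item $\R$ is \emph{quasi-reductive}: every ground normal form is a constructor
term;
\item every sort occurring in $\Sigma$ has a ground term.
\end{enumerate}

\subsection{The Theorem and the Inference Rules}\label{sec:rules}

\begin{definition}
An \emph{equation} $s\approx t\ [\varphi]$ is a constrained term whose root
$\approx$ is a fresh symbol joining two terms of the same sort. A ground instance
$u\approx v$ is \emph{true} if $u\equiv v$. It is a \emph{constructor instance}
if it is obtained by substituting ground constructor terms for the variables. An
equation is an \emph{inductive theorem} if all its constructor instances are
true. By an instance of a set of equations we mean an instance of one of its
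members.
\end{definition}

A \emph{proof state} $(\E,\Hy,b)$ consists of a set $\E$ of equations, a set
$\Hy$ of \emph{induction rules} such that $\to_{\RH}$ terminates, and a flag
$b\in\{\compl,\incompl\}$. The relation $\vdash$, defined below, leads from a
proof state to a proof state or to $\bot$.

\begin{theorem}[Fuhs, Kop and Nishida~\cite{FKN}]\label{thm:main}
Let $\R$ satisfy the restrictions of \S\,\ref{sec:restr}, let $\E$ be a finite
set of equations, and let $b$ be a flag that is \compl\ only if $\R$ is
confluent.
\begin{enumerate}
\item If $(\E,\emptyset,b)\vdash^*(\emptyset,\Hy,b')$, then all equations in $\E$
are inductive theorems.
\item If $(\E,\emptyset,b)\vdash^*\bot$, then some equation in $\E$ is not an
inductive theorem.
\end{enumerate}
\end{theorem}

Each of the following rules acts on a state $(\E,\Hy,b)$ and changes only what
it mentions. We write $e$ for a selected equation $s\approx t\ [\varphi]$ in $\E$.
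Its sides may be exchanged first. This does not affect the properties of $\E$
that we track, as these are symmetric in the two sides.

\begin{description}
\item[\normalfont\textsc{Simplification}.]
Replace $e$ by an equation $s'\approx t\ [\varphi']$ obtained from $e$ by one
step with a rule of $\R\cup\Rc\cup\Hy$.

\item[\normalfont\textsc{Expansion}.]
Let $s|_p=f(s_1,\dots,s_k)$ with $f$ defined and all $s_j$ constructor terms.
Consider every rule $\rho\colon\ell\to r\ [\psi]$ in $\R\cup\Rc$, renamed apart
from $e$, such that $\ell$ and $s|_p$ have a most general unifier $\eta$ that maps
$\Var(\varphi)\cup\Var(\psi)$ to values or variables. For each, put
\[
e_\rho\ =\ \bigl(s\eta\approx t\eta\ [\varphi\eta\wedge\psi\eta]\bigr)
\]
and choose a reduct of $e_\rho$ with $\rho$ at position $1\cdot p$. Replace $e$ by
the set $\Expd(e,p)$ of the chosen reducts. In addition, $s\to t\ [\varphi]$ may
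be added to $\Hy$ if $\to_{\RH}$ remains terminating.

\item[\normalfont\textsc{Deletion}.]
Remove $e$ if $s=t$ or $\varphi$ is unsatisfiable.

\item[\normalfont\textsc{Postulate}.]
Add any equations to $\E$, and set the flag to \incompl.

\item[\normalfont\textsc{Generalization}.]
Replace $e$ by an equation whose instances include those of $e$, and set the flag
to \incompl.

\item[\normalfont\textsc{EQ-deletion}.]
If $s=C[s_1,\dots,s_k]$ and $t=C[t_1,\dots,t_k]$, where all $s_j,t_j$ are logical
terms with variables in $\Var(\varphi)$, replace the constraint of $e$ by
$\varphi\wedge\neg\bigwedge_j(s_j=t_j)$.

\item[\normalfont\textsc{Constructor}.]
If $s=f(s_1,\dots,s_k)$ and $t=f(t_1,\dots,t_k)$ with $f$ a constructor, replace
$e$ by the equations $s_j\approx t_j\ [\varphi]$ for $1\le j\le k$.

\item[\normalfont\textsc{Disprove}.]
If $b=\compl$, derive $\bot$ in any of these cases:
\begin{enumerate}
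\item[(i)] $s,t$ are logical terms of a theory sort, and $\varphi\wedge s\neq t$
is satisfiable;
\item[(ii)] $\varphi$ is satisfiable, and the roots of $s,t$ are different
constructors;
\item[(iii)] $\varphi$ is satisfiable, $s$ is a variable outside $\Var(\varphi)$
whose sort is the output sort of at least two constructors, and $t$ is another
variable or has a constructor as its root.
\end{enumerate}

\item[\normalfont\textsc{Completeness}.]
If $(\E,\Hy,\compl)\vdash^*(\E',\Hy',\incompl)$ with $\E'\subseteq\E$, then also
$(\E,\Hy,\compl)\vdash(\E',\Hy',\compl)$.
\end{description}

\noindent\emph{Comment:} In~\cite{FKN}, the definition of \textsc{Expansion} has
$\R$ where we have $\R\cup\Rc$, although the accompanying lemma in Appendix~B
there allows calculation steps. The two versions coincide unless $f$ is both a
defined symbol and a calculation symbol. In that case $\Rc$ cannot be left out.

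\begin{example}\label{ex:calc}
Extend the integer signature by a constant $\sy a$, and let
$\R=\{\sy a\to\sy 0,\ \sy a+\sy 0\to\sy 0\}$. All restrictions hold, and $+$ is
defined. No left-hand side in $\R$ unifies with $\sy 1+\sy 1$, so expansion with
$\R$ alone would replace $\sy 1+\sy 1\approx\sy 0\ [\sy{true}]$ by the empty set.
Yet $\sy 1+\sy 1\not\equiv\sy 0$, since all rules are valid in the integers when
$\sy a$ is read as $0$.
\end{example}

\section{Soundness and Completeness}\label{sec:proof}

Let $s\gamma\approx t\gamma$ be a ground instance of an equation, and normalize
$\gamma(x)$ for every variable $x$ of $s$ or $t$. Values do not change, so by
termination and quasi-reductivity:
\begin{equation}\label{eq:norm}
\text{every ground instance reduces by $\to^*_\R$ to a constructor instance.}
\end{equation}
An equation is therefore an inductive theorem exactly if \emph{all} its ground
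instances are true. We use this characterization throughout.

\begin{lemma}\label{lem:expand}
In an \textsc{Expansion} step:
\begin{enumerate}
\item[(a)] for every ground instance $u\approx v$ of $e$, there is a ground
instance $u'\approx v'$ of $\Expd(e,p)$ with $u\to^+_\R u'$ and $v\to^*_\R v'$;
\item[(b)] every ground instance of $\Expd(e,p)$ is a $\to_\R$-reduct of a ground
instance of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:norm} we may assume that $u\approx v$ is a constructor instance.
Then $u|_p$ is a defined symbol applied to ground constructor terms. It is
reducible by quasi-reductivity, and its arguments are not, so some rule
$\rho\colon\ell\to r\ [\psi]$ in $\R\cup\Rc$ applies at its root. As $\rho$ and
$e$ share no variables, one substitution $\gamma$ respects both $\varphi$ and
$\psi$ and satisfies $s\gamma=u$, $t\gamma=v$ and $\ell\gamma=s|_p\gamma$. Write
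$\gamma=\eta\gamma'$, with $\eta$ the most general unifier of $\ell$ and $s|_p$.
If $\gamma(x)$ is a value, then $\eta(x)$ is a value or a variable. So $e_\rho$
is defined, and $u\approx v$ is its instance under $\gamma'$. Now apply
Lemma~\ref{lem:lift}(a).

(b) Every instance of $e_\rho$ is an instance of $e$, so
Lemma~\ref{lem:lift}(b) applies.
\end{proof}

\begin{definition}\label{def:safe}
Let $\Hy$ be a set of rules. A ground term is \emph{faulty} if it has the form
$s\gamma$, where $\gamma$ respects a rule $s\to t\ [\varphi]$ in $\Hy$ and
$s\gamma\not\equiv t\gamma$. A ground term $w$ is \emph{safe} (for $\Hy$) if no
$w'$ with $w\to^*_{\RH}w'$ has a faulty subterm.
\end{definition}

Subterms and $\to_{\RH}$-reducts of safe terms are safe. Moreover, a reduction
from a safe term never contracts a faulty redex. As $\equiv$ is a congruence, this
gives:
\begin{equation}\label{eq:safe}
\text{if $w$ is safe and $w\to^*_{\RH}w'$, then $w\equiv w'$.}
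\end{equation}

\begin{lemma}\label{lem:main}
Let $(\E,\emptyset,b)\vdash^*(\E',\Hy,b')$, where $\E'$ consists of inductive
theorems. Then all ground terms are safe for $\Hy$, and $\E$ consists of
inductive theorems.
\end{lemma}

\begin{proof}
Ignore the flags, and recursively replace each \textsc{Completeness} step by the
derivation in its premise. This gives a finite derivation with equation sets
$\E=\E_0,\dots,\E_n=\E'$ that uses only the first seven rules. Induction rules
are never removed, so all those that occur belong to $\Hy$. Below, safety always
refers to this final set $\Hy$, and $\to$ stands for $\to_{\RH}$.

\runin{Step 1: a ground instance $u\approx v$ of any $\E_i$ is true if $u$ and
$v$ are safe}
We use downward induction on $i$. The case $i=n$ is given. For $i<n$, the
induction hypothesis settles all instances of $\E_{i+1}$, and with them
\textsc{Postulate} and \textsc{Generalization}. So let $u\approx v$ be an
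instance of the selected equation but not of $\E_{i+1}$.
\begin{itemize}
\item \textsc{Simplification}, \textsc{Expansion}. By Lemma~\ref{lem:lift}(a)
or~\ref{lem:expand}(a), $u\to^*u'$ and $v\to^*v'$ for a ground instance
$u'\approx v'$ of $\E_{i+1}$. Its sides are safe, so it is true.
By~\eqref{eq:safe}, $u\equiv u'\equiv v'\equiv v$.
\item \textsc{Deletion}. Since an instance exists, $\varphi$ is satisfiable.
Hence $u=v$.
\item \textsc{EQ-deletion}. The added conjunct fails for this instance, so each
$s_j$ receives the same value as $t_j$. Hence $u\equiv v$ by calculations.
\item \textsc{Constructor}. Here $u=f(\vec u)$ and $v=f(\vec v)$. Each
$u_j\approx v_j$ is a ground instance of $\E_{i+1}$ with safe sides, so it is
true. Hence $u\equiv v$.
\end{itemize}

\runin{Step 2: every ground term $w$ is safe}
By well-founded induction on $\to$, we may assume that all $w'$ with $w\to^+w'$
are safe. It remains to see that $w$ itself has no faulty subterm. Let
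$w=C[s\gamma]$, where $\gamma$ respects a rule $s\to t\ [\varphi]$ in $\Hy$. This
rule was added by an expansion of $s\approx t\ [\varphi]$. So
Lemma~\ref{lem:expand}(a) gives a ground instance $u\approx v$ of some $\E_i$ with
$s\gamma\to^+_\R u$ and $t\gamma\to^*_\R v$. Then
\[
w\to^+C[u]\qquad\text{and}\qquad w\to C[t\gamma]\to^*C[v],
\]
so $u$ and $v$ are safe. By Step~1, $s\gamma\equiv u\equiv v\equiv t\gamma$, as
required.

\medskip
By Step~2, Step~1 applies to every ground instance of $\E_0=\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 is Lemma~\ref{lem:main} with $\E'=\emptyset$.

For part~2, let
$(\E,\emptyset,b)=(\E_0,\Hy_0,b_0)\vdash\dots\vdash(\E_n,\Hy_n,b_n)\vdash\bot$.
The last step requires $b_n=\compl$, and no step leads from an \incompl\ state to
a \compl\ one. So all $b_i$ are \compl. Hence none of the displayed steps is
\textsc{Postulate} or \textsc{Generalization}, and $\R$ is confluent. Convertible
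terms thus have a common reduct. Since constructor roots are never rewritten, we
get for all constructors $f,g$:
\begin{equation}\label{eq:free}
\text{if $f(\vec u)\equiv g(\vec v)$, then $f=g$ and $u_j\equiv v_j$ for all $j$.}
\end{equation}

Suppose that $\E_0$ consists of inductive theorems. We show that this property
passes from $\E_i$ to $\E_{i+1}$.
\begin{itemize}
\item \textsc{Deletion}, \textsc{EQ-deletion} and \textsc{Completeness} create no
new instances.
\item \textsc{Simplification}, \textsc{Expansion}. By Lemma~\ref{lem:lift}(b)
or~\ref{lem:expand}(b), each new ground instance is a
$\to_{\R\cup\Hy_i}$-reduct of a true one. By Lemma~\ref{lem:main}, applied to the
first $i$ steps, all ground terms are safe for $\Hy_i$. So the new instance is
true by~\eqref{eq:safe}.
\item \textsc{Constructor}. After grounding the remaining variables, a new ground
instance $u_j\approx v_j$ is a component of a ground instance
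$f(\vec u)\approx f(\vec v)$ of $\E_i$. It is true by~\eqref{eq:free}.
\end{itemize}
So the equation $s\approx t\ [\varphi]$ selected by \textsc{Disprove} is an
inductive theorem. But it has a ground instance that contradicts~\eqref{eq:free}.
In case~(i), satisfy $\varphi\wedge s\neq t$; the two sides then reduce to
different values. In case~(ii), take any ground instance. In case~(iii), take a
constructor instance $s\gamma\approx t\gamma$, which exists by~\eqref{eq:norm},
and let the constructor $g$ be the root of $t\gamma$. Redefine $\gamma(s)$ as a
ground term whose root is a constructor other than $g$. Then $\gamma$ still
respects $\varphi$ because $s\notin\Var(\varphi)$, and $t\gamma$ still has root
$g$ because $t\neq s$.
\end{proof}

\section{Related Work}\label{sec:related}

Earlier correctness arguments fall broadly into two groups.

\subsection{Proofs by Inclusions between Relations}

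Koike and Toyama~\cite{KT} extracted from Reddy's method a principle about
abstract reduction systems, which Aoto~\cite{Aoto} extended to stronger calculi.
The proof in~\cite{FKN} uses a variant due to Sakata et al.~\cite{Sakata}. To meet
its premises, that proof introduces parallel rewriting with equations and carries
two inclusions between composite relations through the derivation, one for the
goals and one for the induction rules. The second inclusion and the principle are
needed again for disproofs.

Lemma~\ref{lem:main} replaces all of this. Step~1 inspects the inference rules
once, as any proof must, but its invariant only says that certain instances are
true. Parallel rewriting disappears because subterms of safe terms are safe. The
invariant for induction rules disappears because Step~2 returns directly to the
expansion that created a rule. Step~2 does the work of the well-founded induction
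inside the Koike--Toyama principle.

\subsection{Proofs by Ordered Counterexamples and Bounds}

The idea of following a false ground instance through a derivation is well
established, and is the closest to ours. It underlies proof by
consistency~\cite{Bachmair}, test set induction and its constrained
extension~\cite{Bouhoula,BJ}, and the abstract framework of Wirth and
Becker~\cite{WB}. These approaches order the counterexamples, typically through
multiset extensions of an ordering on terms, and check the inferences against
that ordering. Applied to the present calculus, such an argument must handle the
case where a hypothesis used to rewrite $u$ in $u\approx v$ is itself false. It
then moves to another counterexample, unrelated to $v$, and compares the two.
With safe terms this case does not arise in the analysis of the rules, and no two
equations are ever compared. The shape of Step~2, in which a bad term would have
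a bad proper reduct, is familiar from Barendregt's proof of Newman's
Lemma~\cite{Barendregt}.

More recent work has further aims, and uses additional structure to reach them.
Jones, Ong and Ramsay~\cite{JOR} translate rewriting induction into cyclic
proofs, assuming confluence. Hagens and Kop~\cite{HK} treat higher-order
constrained systems under weaker termination requirements. They attach bounding
terms to equations and verify two soundness properties of their rules. This yields
\emph{bounded} ground convertibility which, following Aoto and Toyama~\cite{AT},
can be used to prove ground confluence. Nishida, Nishie and Kojima~\cite{NNK}
extend the method to existentially quantified equations. We do not claim to
reprove these extensions.

\section{Conclusions}

The correctness of constrained rewriting induction splits into two facts. The
inference rules are sound on safe terms, whether or not the induction rules
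terminate. If $\to_{\RH}$ does terminate, all ground terms are safe. Applied to a
finished derivation, these facts justify proofs. Applied to the initial segments
of a derivation, they justify the use of induction rules in disproofs.

\end{document}
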